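\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\te}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf On the validity of the bootstrap goodness-of-fit test\\ for self-exciting point processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small
Kling and Vetter proposed a bootstrap goodness-of-fit test for self-exciting point processes and proved that it has the correct asymptotic level for inhomogeneous Poisson processes. We prove this for self-exciting processes. If the model has a free scale, or if the residuals are rescaled, the level is correct uniformly in the parameter. This needs no smoothness, identifiability or invertible Fisher information, and the model may be infinite-dimensional. Besides boundedness we only require that its bracketing entropy $H$ satisfies $\int_{r^2}^r\sqrt{H}\to0$ as $r\to0$. We show that this is the weakest possible entropy condition, and that the original test can fail in a singular model without a free scale. We also treat the Kolmogorov--Smirnov distance and Hawkes processes observed over a long time span.
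\end{quotation}

\section{Introduction}

Self-exciting point processes describe events, such as earthquakes or trades, which make further events more likely. Since Ogata (1988), a fitted model is usually checked through its residuals, the increments of the fitted cumulative intensity between consecutive events. For the true intensity these are independent standard exponential variables. For an estimated one they are not, and critical values have to account for the difference, as they do for independent data (Lilliefors, 1969; Durbin, 1973).

Kling and Vetter (2024) compare the empirical Laplace transform of the residuals with that of the exponential law and obtain critical values from a parametric bootstrap. In the infill setting of Chen and Hall (2013), their Theorem 1 and Corollary 1 show that the test has the correct asymptotic level for smooth finite-dimensional families of inhomogeneous Poisson processes. Their simulations suggest that it works far more widely, and their Remark 1 leaves the self-exciting case open. To our knowledge it has remained so. Later work changes the statistic: Baars, Can and Laeven (2025) and Can, Khmaladze and Laeven (2026) transform the compensated counting process and obtain distribution-free tests in regular finite-dimensional models.

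A proof for regular models alone would leave out an important case. In the exponential Hawkes family, the Poisson process is a boundary point at which the decay rate is not identified, and bootstrap methods often fail at such points (Andrews, 2000). We therefore ask whether the test is valid without any regularity. The answer has three parts.
\begin{itemize}
\item In regular self-exciting models the test is valid, and the limit law is explicit.
\item If the model has a free scale, or if the residuals are rescaled, the test is uniformly valid in every bounded model satisfying an entropy condition.
\item The entropy condition cannot be weakened. Without a free scale or rescaling, the test can reject too often even in a smooth one-parameter model.
\end{itemize}

The second part is related to the theory of spacings. Wells, Jammalamadaka and Tiwari (1992) showed that estimating a finite-dimensional parameter does not change the limit of a symmetric spacings statistic, and such statistics are known to react to perturbations of order $n^{-1/4}$ (Sethuraman and Rao, 1970). Our limit is the one which Henze (1993) found for exponential data with unknown mean. The integral $\int_{r^2}^r\sqrt H$, and the use of perturbations on many scales to show that it matters, go back to the work of Birg\'e and Massart (1993) on rates of convergence. Our main tool is an exponential inequality for sums over the gaps of a Poisson process with weights that depend on its past. We combine it with the chaining method of Ossiander (1987), which van de Geer (1995) carried over to counting processes.

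Section~\ref{sec:setting} describes the model and the tests. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\section{Setting}\label{sec:setting}

At stage $n$ we observe the event times $t_1<\dots<t_N$ of a point process $N_n$ on $[0,1]$, where $N=N_n(1)$ and $t_0=0$. The null hypothesis is that its intensity equals
\[
\la_n(t,\te)=a_n\mu(t)+\int_{[0,t)}g(t-s)\,dN_n(s)\qquad\text{for some }\te=(\mu,g)\in\Theta_n,
\]
with a known sequence $a_n\to\infty$. We identify a parameter with a pair of Borel functions on $[0,1]$, so $\Theta_n$ may be infinite-dimensional, and it may depend on $n$. Put $\tau\te=(\tau\mu,\tau g)$ and $\Lambda_n(t,\te)=\int_0^t\la_n(s,\te)ds$. The mean intensity under $\te$ is $a_nc_\te$, where $c_\te$ solves $c_\te=\mu+g*c_\te$ and $g*c(t)=\int_0^tg(t-s)c(s)ds$. The norm of $L^2[0,1]$ is denoted by $\|\cdot\|_2$.

The log-likelihood is $\cL_n(\te)=\sum_{i\le N}\log\la_n(t_i,\te)-\Lambda_n(1,\te)$. The estimator $\hat\te_n$ is a measurable maximiser over $\Theta_n$; when no maximiser exists, it comes within $1/a_n$ of the supremum. We also use the rescaled estimator
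\[
\tilde\te_n=\hat\tau_n\hat\te_n,\qquad \hat\tau_n=N/\Lambda_n(1,\hat\te_n),
\]
which need not lie in $\Theta_n$. With the residuals $e_i(\te)=\Lambda_n(t_i,\te)-\Lambda_n(t_{i-1},\te)$, set
\[
G_n(u,\te)=\frac1N\sum_{i=1}^N\exp(-ue_i(\te))-L(u),\qquad L(u)=\frac1{1+u},\qquad u\ge0,
\]
and $G_n=0$ if $N=0$. Let $\beta\ge0$ satisfy $0<\int_0^\infty\beta<\infty$, and let $\|\cdot\|$ be the norm of $\cH=L^2(\beta(u)du)$. The statistic of Kling and Vetter and its rescaled version are
\[
T_n=\sqrt{a_n}\,\|G_n(\cdot,\hat\te_n)\|,\qquad \widetilde T_n=\sqrt{a_n}\,\|G_n(\cdot,\tilde\te_n)\|.
\]

Critical values come from one of the two parametric schemes of Cavaliere et al.\ (2023). The \emph{recursive} bootstrap simulates the self-exciting process under $\hat\te_n$ and recomputes the estimator and the statistic. The \emph{fixed intensity} bootstrap does the same in the Poisson model obtained by freezing all functions $\la_n(\cdot,\te)$ at the observed history. Unless stated otherwise, our results hold for both. Let $F_n^B$ be the empirical distribution function of $B$ bootstrap copies of $T_n$. The test at level $\alpha\in(0,1)$ rejects if $T_n\ge(F_n^B)^{-1}(1-\alpha)$. We write $\pi_{n,B}(\te)$ for its rejection probability under $\te$, and $\tilde\pi_{n,B}(\te)$ for that of the test based on $\widetilde T_n$.

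Finally, put $\psi(u)=u/(1+u)^2$, and let $\G$ be the centred Gaussian element of $\cH$ with covariance
\[
L(u+v)-L(u)L(v)-\psi(u)\psi(v).
\]

\section{Results}\label{sec:results}

An $\ve$-bracket is a set of the form $\{(\mu,g):\mu^-\le\mu\le\mu^+,\ g^-\le g\le g^+\}$ with $\|\mu^+-\mu^-\|_2+\|g^+-g^-\|_2\le\ve$. The entropy of a model at $\ve\in(0,1]$ is the logarithm of the smallest number of $\ve$-brackets which cover it.

\begin{condition}\label{c1}
\begin{itemize}
\item[(a)] There is a constant $K_0$ such that $K_0^{-1}\le\mu\le K_0$ and $0\le g\le K_0$ for all $n$ and all $(\mu,g)\in\Theta_n$.
\item[(b)] The entropy of $\Theta_n$ is bounded by a nonincreasing function $H_n$ such that, for every $x>0$,
\[
\int_{r^2}^{r}\sqrt{H_n(\ve)}\,d\ve\longrightarrow0\qquad\text{with }r=xa_n^{-1/4}.
\]
\end{itemize}
\end{condition}

For a fixed model, (b) holds if the entropy is $o((\ve\log\ve)^{-2})$. This covers bounded finite-dimensional families which are H\"older continuous in the parameter with respect to the supremum norm. It also covers baselines and kernels which are only known to be monotone, or to lie in a H\"older ball of order above $1/2$ (van der Vaart and Wellner, 1996, Section 2.7).

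Our main theorem shows that estimation affects the statistic only through one observable number,
\[
D_n=\frac{N-\Lambda_n(1,\hat\te_n)}{\sqrt N}.
\]

\begin{theorem}\label{t1}
Suppose that Condition~\ref{c1} holds, and let the data be generated under an arbitrary sequence $\te_n\in\Theta_n$. Then
\begin{itemize}
\item[(a)] $\|c_{\hat\te_n}-c_{\te_n}\|_2\to0$ in probability;
\item[(b)] $\sqrt N\,G_n(\cdot,\tilde\te_n)$ converges weakly to $\G$ in $\cH$;
\item[(c)] $\sqrt N\,G_n(\cdot,\hat\te_n)=\sqrt N\,G_n(\cdot,\tilde\te_n)+D_n\psi+o_P(1)$ in $\cH$.
\end{itemize}
\end{theorem}

For $\eta>0$, let $\Theta_n^\eta$ be the set of those $\te\in\Theta_n$ near which the model has a \emph{free scale}, in the sense that
\[
\tau\te'\in\Theta_n\quad\text{whenever}\quad\te'\in\Theta_n,\quad\|c_{\te'}-c_\te\|_2\le\eta,\quad|\tau-1|\le\eta.
\]

\begin{corollary}\label{cor}
Under Condition~\ref{c1}, for all $\alpha\in(0,1)$ and $\eta>0$,
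\[
\lim_{n,B\to\infty}\ \sup_{\te\in\Theta_n}|\tilde\pi_{n,B}(\te)-\alpha|=0
\qquad\text{and}\qquad
\lim_{n,B\to\infty}\ \sup_{\te\in\Theta_n^\eta}|\pi_{n,B}(\te)-\alpha|=0.
\]
\end{corollary}

For example, take $\mu\equiv\vt_1$ and $g(t)=\vt_2e^{-\vt_3t}$ with $\vt\in[K_0^{-1},K_0]\times[0,K_0]^2$. Since $c_\te(0)=\vt_1$ and $c_\te'(0)=\vt_1\vt_2$, the function $c_\te$ determines $(\vt_1,\vt_2)$, and by compactness it does so uniformly continuously. Hence every compact set of parameters with $K_0^{-1}<\vt_1<K_0$ and $\vt_2<K_0$ lies in some $\Theta_n^\eta$. The original test is uniformly valid on such a set, even if it contains the singular points with $\vt_2=0$.

Regular models do not need a free scale. The next condition corresponds to Condition 2 of Kling and Vetter, with identifiability made explicit and without smoothness in time.

\begin{condition}\label{c2}
The model consists of pairs $\te(\vt)=(\mu_\vt,g_\vt)$ satisfying Condition~\ref{c1}(a), with $\vt$ in a compact subset of $\R^d$. In the supremum norm, $\vt\mapsto\te(\vt)$ is Lipschitz, and it is twice continuously differentiable near an interior point $\vt_0$. With $c_0=c_{\te(\vt_0)}$ we have $\|c_{\te(\vt)}-c_0\|_2>0$ for $\vt\ne\vt_0$, and the matrix
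\[
\cI=\int_0^1\frac{\dot c\,\dot c^\top}{c_0}\,dt,\qquad\text{where }\dot c=(\partial_\vt\mu_\vt+\partial_\vt g_\vt*c_0)|_{\vt=\vt_0},
\]
is invertible.
\end{condition}

\begin{theorem}\label{t2}
Suppose that Condition~\ref{c2} holds and that the data are generated under $\vt_n\to\vt_0$. Put $C=\int_0^1c_0$, $\dot C=\int_0^1\dot c$ and $\sigma^2=1-\dot C^\top\cI^{-1}\dot C/C$. Then $T_n$ converges weakly to $C^{-1/2}\|\G+\sigma Z\psi\|$, where $Z$ is standard normal and independent of $\G$. The limit has a continuous distribution function, and $\pi_{n,B}(\te(\vt_n))\to\alpha$ as $n,B\to\infty$.
\end{theorem}

The case $g=0$ is the result of Kling and Vetter. We show next that neither the free scale nor the entropy condition can be removed from Corollary~\ref{cor}.

\begin{theorem}\label{t3}
Let $\alpha\in(0,1)$.
\begin{itemize}
\item[(a)] In the model $\mu\equiv1+\vt^2$, $g=0$, $|\vt|\le1$, we have $\liminf_{n,B\to\infty}\pi_{n,B}>\alpha$ at $\vt=0$.
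\item[(b)] Let $H:(0,1]\to[0,\infty)$ be nonincreasing with
\[
J=\limsup_{r\to0}\int_{r^2}^r\sqrt{H(\ve)}\,d\ve>0.
\]
There are a sequence $a_n\to\infty$, a fixed Poisson model $\Theta$ satisfying Condition~\ref{c1}(a) with entropy at most $H(\ve)+O(\log(2/\ve))$, and a point $\te_0\in\Theta^{1/4}$, such that $\pi_{n,B}(\te_0)$ and $\tilde\pi_{n,B}(\te_0)$ converge to a limit larger than $\alpha$. If $J=\infty$, the limit can be made arbitrarily close to one.
\end{itemize}
\end{theorem}

Thus the conclusions of Corollary~\ref{cor} hold for all sequences $a_n$ and all bounded models with entropy at most $H(\ve)+O(\log(2/\ve))$ \emph{if and only if} $J=0$. In particular, $o((\ve\log\ve)^{-2})$ cannot be replaced by $O((\ve\log\ve)^{-2})$.

The last two results concern further situations in which Kling and Vetter observed good empirical behaviour. The first is the Kolmogorov--Smirnov distance. Let $F(x)=1-e^{-x}$.

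\begin{theorem}\label{t4}
Redefine $G_n(x,\te)=N^{-1}\sum_{i\le N}1\{e_i(\te)\le x\}-F(x)$ and $\psi(x)=xe^{-x}$. Replace $\cH$ by the bounded functions on $[0,\infty)$ with the supremum norm, and let $\G$ have covariance $F(x\wedge y)-F(x)F(y)-\psi(x)\psi(y)$. Then Theorem~\ref{t2} remains true. So do Theorem~\ref{t1} and Corollary~\ref{cor} if $H_n(\ve)\le K\ve^{-\gamma}$ for some $K$ and some $\gamma\in(0,1)$.
\end{theorem}

The second situation is excitation on the time scale of single gaps, which the infill setting excludes. Here we allow intensities of arbitrary form.

\begin{condition}\label{c3}
Let $\la_n(t,\vt)$ be positive predictable functionals of the history which define non-explosive point processes on $[0,1]$, and let $\vt_0$ be an interior point of the parameter set in $\R^d$. Put $\la=\la_n(\cdot,\vt_0)$, $U=\partial_\vt\log\la_n(\cdot,\vt_0)$ and $f_u(y)=ue^{-uy}/(1+u)$. Let $A(t)$ be the integral of $\la$ from the last $t_i<t$ up to $t$. Under $\vt_0$:
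\begin{itemize}
\item[(a)] the first three $\vt$-derivatives of $\log\la_n(t,\vt)$ are $o_P(a_n^{1/6})$, uniformly in $t$ and in $\vt$ near $\vt_0$;
\item[(b)] the maximum likelihood estimator satisfies $\hat\vt_n-\vt_0=O_P(a_n^{-1/2})$;
\item[(c)] $a_n^{-1}\int_0^1\la$, $a_n^{-1}\int_0^1UU^\top\la$ and, for each $u$, $a_n^{-1}\int_0^1f_u(A)U\la$ converge in probability to constants $C>0$, $\cI$ and $\Gamma(u)$, and $\cI$ is invertible.
\end{itemize}
\end{condition}

\begin{theorem}\label{t5}
Under Condition~\ref{c3}, the recursive bootstrap test satisfies $\pi_{n,B}(\vt_0)\to\alpha$. The condition holds for
\begin{equation}\label{long}
\la_n(t,\vt)=a_n\vt_1+\int_{[0,t)}a_n\vt_2e^{-a_n\vt_3(t-s)}dN_n(s)
\end{equation}
at every interior point of a compact rectangle in $\{\vt_1>0,\ 0<\vt_2<\vt_3\}$.
\end{theorem}

After a change of the time unit, (\ref{long}) is the exponential Hawkes process observed on $[0,a_n]$.

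\begin{remark}
\begin{itemize}
\item[(a)] By Theorem~\ref{t1}(b), the rescaled test can also use the quantiles of $\|\G\|$, without refitting. Ignoring estimation amounts to putting $\sigma=1$ in Theorem~\ref{t2}, which explains why that practice is conservative.
\item[(b)] Condition 1 of Kling and Vetter does not list invertibility of the Fisher information, although their proof uses it. Theorem~\ref{t3}(a) shows that it has to be read as part of their hypothesis.
\item[(c)] All results concern the level, not the power. We do not claim that the range of $\gamma$ in Theorem~\ref{t4} is optimal, and outside the infill setting we only treat regular models.
\end{itemize}
\end{remark}

\section{Proofs}\label{sec:proofs}

We write $a=a_n$ and often drop the index $n$. The letter $K$ stands for constants whose value may vary. Bootstrap quantities carry a star.

Two facts are used repeatedly. First, the test rejects exactly when $F_n^B(T_n)\ge1-\alpha$. If $F_n^*$ is the conditional distribution function of $T_n^*$, then $\E(F_n^B(T_n)-F_n^*(T_n))^2\le1/B$. It therefore suffices to find the limit law of $F_n^*(T_n)$. This law is uniform if $T_n$ and, conditionally in probability, $T_n^*$ have the same continuous limit law.

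Second, put $\Phi(x,v)=P(\|\G+v\|\le x)$. The Karhunen--Lo\`eve expansion gives $\|\G+v\|^2=\sum_j(\sigma_jZ_j+v_j)^2$ with independent standard normal $Z_j$ and $\sigma_1>0$. Condition on all terms but one, and use that centred Gaussian laws charge every ball around zero. This shows that $\Phi(\cdot,v)$ is continuous, that $\Phi(\cdot,0)$ is strictly increasing on $[0,\infty)$, and that
\begin{equation}\label{anderson}
\Phi(x,yv)\text{ is nonincreasing in }|y|,\qquad\Phi(x,v)<\Phi(x,0)\quad(x>0,\ v\neq0).
\end{equation}
The continuity holds for every nonzero Gaussian element of $\cH$.

\subsection{Proof of Theorem \ref{t1}}

We begin with three lemmas, whose proofs are given at the end. Put $c=c_{\te_n}$, so that $K_0^{-1}\le c\le K_0e^{K_0}$. Let $P$ be the law of the data, and let $Q$ be the law of the Poisson process with intensity $ac$.

\begin{lemma}\label{l1}
We have $\sup_t\E_P(\la_n(t,\te_n)-ac(t))^2\le Ka$. Moreover, $Q(A_n)\to0$ implies $P(A_n)\to0$.
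\end{lemma}

Bounds in probability can thus be proved under $Q$. Change time by $s=S(t)=a\int_0^tc$, and put $\kappa=S(1)$ and $s_i=S(t_i)$. Add independent unit rate Poisson points outside $[0,\kappa]$, under both $P$ and $Q$. Under $Q$ this gives a unit rate Poisson process $\Pi$ on $\R$, with natural filtration $(\cF_s)$. The intervals between its points are called gaps. We write $\Pi(h)=\int h\,d\Pi$ and $\ell=\lceil\log^2a\rceil$. Let $\mathsf Mf(s)$ be the supremum of the averages of $|f|$ over compact intervals containing $s$. The Hardy--Littlewood theorem states that $\int(\mathsf Mf)^2\le K\int f^2$.

A random measure $\xi(f)=\int f(s)\rho(s)ds$ is called \emph{local} if
\begin{itemize}
\item $\rho(s)\ge0$ is a fixed function of $(\Pi-s)\cap[-\ell,\ell]$, with mean $m_\xi\le1$;
\item inserting a point $s$ into any configuration changes $\xi(f)$ by at most $3\mathsf Mf(s)$, for every bounded $f$ with compact support.
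\end{itemize}
The main example is
\[
\nu_w(f)=\sum_{\text{gaps }I,\ |I|\le\ell}\frac{w(|I|)}{|I|}\int_If,\qquad 0\le w\le1.
\]
Indeed, an insertion replaces one term by two, and each of the three is bounded by $\mathsf Mf(s)$. The length of the gap containing a given point has density $xe^{-x}$, so the mean is $\int_0^\ell w(x)e^{-x}dx$.

Let $\xi$ be a local measure or $\Pi$ itself, with $m_\Pi=1$, and put $\bar\xi(h)=\xi(h)-m_\xi\int h$. Consider bounded processes $h$ which vanish outside $[0,\kappa]$. Such a process is \emph{admissible} for $\Pi$ if it is predictable, and admissible for a local measure if even $s\mapsto h(s+\ell+1)$ is predictable. In the next two lemmas, expectations are taken under $Q$.

\begin{lemma}\label{l2}
There is an absolute constant $K$ such that $\E\exp(\bar\xi(h)-K\int h^2)\le1$ for every admissible $h$ with $|h|\le1$.
\end{lemma}

\begin{lemma}\label{l3}
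Let $0<2\varrho\le r\le1$, and let $H\ge1$ be nonincreasing. Suppose that for each $\ve\in[2\varrho,r]$ a class of admissible processes is covered by $e^{H(\ve)}$ brackets $[h^-,h^+]$, whose ends are admissible and satisfy $|h^\pm|\le K_1$ and $\int(h^+-h^-)^2\le K_1a\ve^2$ for every outcome. Then for $0<\eta\le1$ there is a random variable $R\ge0$ such that $|\bar\xi(h)|\le\eta\int h^2+R$ for all $h$ in the class, and
\[
(\E R^p)^{1/p}\le K\Big(\frac{H(r)}\eta+\eta ar^2+a\varrho+\sqrt a\int_\varrho^r\sqrt{H(\ve)}\,d\ve\Big),\qquad p\ge1.
\]
Here $K$ depends only on $p$, $K_0$ and $K_1$.
\end{lemma}

The variable $R$ will be built from finitely many maxima, so it is jointly measurable in the indices $t$ and $u$ used below.

\medskip\noindent\emph{Step 1: a uniform bound.} Let $\bar\Theta=\{\tau\te:\te\in\Theta_n,\ 1/2\le\tau\le2\}$. For $\te\in\bar\Theta$ and $s=S(t)$ put
\[
\delta_\te(s)=\frac{\la_n(t,\te)}{ac(t)}-1,\qquad
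h_\te(s)=\frac{a\mu(t)+\sum_{j\le2\kappa}g(t-t_j)1\{s_j<s-\ell-1\}}{ac(t)}-1,
\]
and let both vanish outside $[0,\kappa]$. The process $h_\te$ is admissible for every $\xi$, and $K^{-1}\le1+h_\te\le K$.

Let $\Omega_n$ be the event that $\kappa/2\le N\le2\kappa$, that all gaps meeting $[0,\kappa]$ have length at most $\ell$, and that no subinterval of $[0,\kappa]$ of length $\ell+1$ contains more than $4\ell$ points. Poisson tail bounds give $Q(\Omega_n)\to1$. On $\Omega_n$,
\begin{equation}\label{delay}
\sup_{\te,s}|h_\te(s)-\delta_\te(s)|\le K\ell/a.
\end{equation}

We may take the ends $\te^\pm$ of each $\ve$-bracket to satisfy Condition~\ref{c1}(a). As $h_\te$ is increasing in $(\mu,g)$, the bracket gives $h_{\te^-}\le h_\te\le h_{\te^+}$. The sum defining $h_\te$ has at most $2\kappa$ terms, so Minkowski's inequality yields $\int(h_{\te^+}-h_{\te^-})^2\le Ka\ve^2$. After discretising $\tau$, Lemma~\ref{l3} therefore applies with $H(\ve)=H_n(\ve)+\log(K/\ve)$ to each of the classes $\{h_\te\}$, $\{h_\te^2\}$ and $\{\log(1+h_\te)\}$, $\te\in\bar\Theta$.

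Take $r=xa^{-1/4}$ and $\varrho=r^2$. Since $(r-r^2)\sqrt{H(r)}\le\int_{r^2}^r\sqrt H\to0$, we have $H(r)=o(\sqrt a)$. The bound of Lemma~\ref{l3} is thus $(Kx^2+o(1))\sqrt a$. Letting $x$ tend to zero slowly, we obtain for every fixed $\eta$ and all members $f$ of these classes
\begin{equation}\label{key}
|\bar\xi(f)|\le\eta\int f^2+R_\xi,\qquad\sup_\xi\E_QR_\xi^2=o(a).
\end{equation}

\medskip\noindent\emph{Step 2: the estimator.} Let $\cL^0$ be the log-likelihood of the intensity $ac$. By (\ref{delay}), on $\Omega_n$,
\[
\cL_n(\te)-\cL^0=\Pi(\log(1+\delta_\te))-\int\delta_\te
=\bar\Pi(\log(1+h_\te))-\int\{h_\te-\log(1+h_\te)\}+O(\ell).
\]
On the range of $h_\te$, both $y-\log(1+y)$ and $\log^2(1+y)$ lie between positive multiples of $y^2$. Hence (\ref{key}) with a small $\eta$ gives, uniformly in $\te$,
\[
-K\int\delta_\te^2-o_P(\sqrt a)\le\cL_n(\te)-\cL^0\le-K^{-1}\int\delta_\te^2+o_P(\sqrt a).
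\]
By Lemma~\ref{l1}, $\int\delta_{\te_n}^2=O_P(1)$. Comparing $\hat\te$ with $\te_n$ gives $\int\delta_{\hat\te}^2=o_P(\sqrt a)$. Then $\Lambda_n(1,\hat\te)-\kappa=\int\delta_{\hat\te}=o_P(a^{3/4})$, while $N-\kappa=O_P(\sqrt a)$. Thus $\hat\tau=1+o_P(a^{-1/4})$ and
\begin{equation}\label{rate}
\int\delta_\te^2=o_P(\sqrt a)\qquad\text{for }\te=\te_n,\ \hat\te,\ \tilde\te.
\end{equation}

For fixed $t$, we have $\la_n(t,\te)-a(\mu+g*c)(t)=\bar\Pi(f)$ with the deterministic function $f(s)=g(t-S^{-1}(s))1\{0\le s<S(t)\}$. These functions satisfy the same entropy bound, so $|\bar\Pi(f)|\le K\eta a+R_t$ with $\sup_t\E_QR_t^2=o(a)$. As $\eta$ is arbitrary, $\sup_\te\|\la_n(\cdot,\te)/a-\mu-g*c\|_2=o_P(1)$. Gronwall's lemma applied to $c_\te-c=(\mu+g*c-c)+g*(c_\te-c)$ now gives, uniformly in $\te\in\Theta_n$,
\begin{equation}\label{mean}
\|c_\te-c\|_2\le K\|\la_n(\cdot,\te)/a-c\|_2+o_P(1).
\end{equation}
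Together with (\ref{rate}) this proves (a).

\medskip\noindent\emph{Step 3: the residuals.} Define
\[
Y(u,\te)=NG_n(u,\te)-\psi(u)\{N-\Lambda_n(1,\te)\},
\]
and let $Y^0$ be the same expression for the intensity $ac$. Put $x_i=s_i-s_{i-1}$. Then $e_i(\te)=x_i(1+y_i)$, where $y_i$ is the average of $\delta_\te$ over $(s_{i-1},s_i)$. With $w_u(x)=uxe^{-ux}\in[0,1]$ we have, uniformly in $u,x\ge0$ and $1+y\ge K^{-1}$,
\begin{equation}\label{taylor}
e^{-ux(1+y)}=e^{-ux}-w_u(x)y+O(y^2).
\end{equation}
Sum this over $i$, and use (\ref{delay}) and Jensen's inequality. The two gaps containing $0$ and $\kappa$ contribute $O(1)$, and the mean of $\nu_{w_u}$ is $\psi(u)+O(e^{-\ell})$. On $\Omega_n$ we obtain
\[
|Y(u,\te)-Y^0(u)|\le|\bar\nu_{w_u}(h_\te)|+K\nu_1(h_\te^2)+K\ell.
\]
By (\ref{key}), the right-hand side is at most $K\int\delta_\te^2+R(u)$, where $R(u)$ does not depend on $\te$ and $\sup_u\E_QR(u)^2=o(a)$. Since $\beta$ is integrable, (\ref{rate}) yields
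\begin{equation}\label{same}
\|Y(\cdot,\te)-Y^0\|=o_P(\sqrt a)\qquad\text{for }\te=\te_n,\ \hat\te,\ \tilde\te.
\end{equation}
Now $Y(\cdot,\tilde\te)=NG_n(\cdot,\tilde\te)$ and $Y(\cdot,\hat\te)=NG_n(\cdot,\hat\te)-\sqrt ND_n\psi$. This proves (c), and it reduces (b) to the convergence of $Y(\cdot,\te_n)/\sqrt N$.

\medskip\noindent\emph{Step 4: the limit.} Work under $P$, and continue the process beyond time one with intensity $a$. By the time change theorem, the $X_i=e_i(\te_n)$ are independent and standard exponential. The incomplete last gap is $O_P(\log a)$, so
\begin{equation}\label{iid}
Y(\cdot,\te_n)=\sum_{i\le N}\zeta_i+O_P(\log a),\qquad\zeta_i(u)=e^{-uX_i}-L(u)+\psi(u)(X_i-1).
\end{equation}
As $\operatorname{Cov}(e^{-uX_i},X_i)=-\psi(u)$, the $\zeta_i$ have the covariance of $\G$ and are uncorrelated with the $X_i$. Since $N/\kappa\to1$, Kolmogorov's maximal inequality in $\cH$ allows us to replace $N$ by $\lfloor\kappa\rfloor$. The central limit theorem in $\cH$ proves (b). \qed

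\subsection{Proof of Corollary \ref{cor}}

It suffices to consider an arbitrary sequence $\te_n$. Theorem~\ref{t1} holds along all sequences of models, parameters and estimators with given $K_0$ and $H_n$, so it holds uniformly over them. It therefore applies conditionally to the recursive bootstrap. On $\{N\le2\kappa\}$, the frozen Poisson model satisfies Condition~\ref{c1} with a larger constant and with $H_n(\cdot/K)$, by Minkowski's inequality. So the theorem applies to the fixed intensity bootstrap too.

In both cases $N^*/N\to1$ and
\begin{equation}\label{bootcons}
\|c_{\hat\te^*}-c\|_2\to0
\end{equation}
in probability. For the recursive scheme this follows from two applications of Theorem~\ref{t1}(a). For the other, Theorem~\ref{t1}(a) gives $\|\la_n(\cdot,\hat\te^*)-\la_n(\cdot,\hat\te)\|_2=o_P(a)$, and we use (\ref{rate}) and (\ref{mean}). After multiplication by $(\kappa/a)^{1/2}$, both $\widetilde T_n$ and $\widetilde T_n^*$ thus have the limit $\|\G\|$. This proves the first claim.

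If $\te_n\in\Theta_n^\eta$, then $\tilde\te\in\Theta_n$ with probability tending to one, and on this event
\[
1/a\ge\cL_n(\tilde\te)-\cL_n(\hat\te)=N(\log\hat\tau-1+1/\hat\tau)=(1/2+o_P(1))D_n^2.
\]
So $D_n\to0$, and likewise $D_n^*\to0$ by (\ref{bootcons}). The second claim follows from Theorem~\ref{t1}(c). \qed

\subsection{Proof of Theorem \ref{t2}}

The entropy is $O(\log(2/\ve))$, so Theorem~\ref{t1} applies. Its part (a), compactness and identifiability give $\hat\vt\to\vt_0$ in probability. Put $M=N_n-\Lambda_n(\cdot,\vt_n)$ and $U_\vt=\partial_\vt\log\la_n(\cdot,\vt)$. On $\{N\le2\kappa\}$, the function $\la_n/a$ and its first two $\vt$-derivatives are bounded and equicontinuous in $\vt$ near $\vt_0$. By Lemma~\ref{l1} and the isometry for integrals with respect to $M$, we have $\la_n(\cdot,\vt_n)/a\to c_0$ and $\partial_\vt\la_n(\cdot,\vt_n)/a\to\dot c$ in $L^2[0,1]$, in probability.

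With probability tending to one, the score equation holds:
\[
\int U_{\hat\vt}\,dM=\int U_{\hat\vt}\{\la_n(t,\hat\vt)-\la_n(t,\vt_n)\}dt=a(\cI+o_P(1))(\hat\vt-\vt_n).
\]
Lenglart's inequality gives $\int\partial_\vt U_{\vt_n}dM=O_P(\sqrt a)$ and $\int(U_{\vt_n}-\dot c/c_0)dM=o_P(\sqrt a)$. By Taylor's formula, the left-hand side is therefore $\int(\dot c/c_0)dM+o_P(\sqrt a+a|\hat\vt-\vt_n|)$. Solving for $\hat\vt-\vt_n$ and expanding $\Lambda_n(1,\hat\vt)$, we find
\[
D_n=(aC)^{-1/2}\int k\,dM+o_P(1),\qquad k=1-\dot C^\top\cI^{-1}\dot c/c_0,\qquad\int_0^1k^2c_0=C\sigma^2.
\]

For each $t$, we have $M(t)=-\sum_{i\le N_n(t)}(X_i-1)+O_P(\log a)$ and $N_n(t)/a\to\int_0^tc_0$. If $k$ is a step function, the argument following (\ref{iid}) shows that $Y(\cdot,\te_n)/\sqrt N$ and $(aC)^{-1/2}\int k\,dM$ converge jointly to $\G$ and an independent centred normal variable of variance $\int k^2c_0/C$. By the isometry, this extends to all $k\in L^2[0,1]$. Theorem~\ref{t1}(c) now gives the limit of $T_n$. It is the norm of a nonzero Gaussian element, so its law is continuous.

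This limit holds along every sequence tending to $\vt_0$, and $\hat\vt\to\vt_0$. Hence the recursive bootstrap has the same limit. For the fixed intensity bootstrap, $\hat\vt^*\to\vt_0$ by (\ref{bootcons}). Every subsequence has a further subsequence along which, almost surely, the frozen models have all the properties used above, with the same $c_0$ and $\dot c$. So the limit is again the same. \qed

\subsection{Proof of Theorem \ref{t3}}

The two bootstrap schemes coincide in Poisson models.

\medskip\noindent\emph{Part (a).} Let $\mu=1+z_n/\sqrt a$ with $0\le z_n\to z$. With probability tending to one, $\hat\mu=\max(N/a,1)$. The joint convergence in the preceding proof, with $k=1$, and Theorem~\ref{t1}(c) show that $(T_n,\sqrt a(\hat\mu-1))$ converges weakly to
\[
\big(\|\G+\min(Z+z,0)\psi\|,\ (Z+z)^+\big).
\]
Let $F_z$ be the distribution function of the first component. It is continuous, and $F_z(x)>F_0(x)$ for $x,z>0$ by (\ref{anderson}). Under $\vt=0$, the extended continuous mapping theorem shows that $F_n^*(T_n)$ converges weakly to $F_{Z^+}(T)$, where $T=\|\G+\min(Z,0)\psi\|$. As $F_0(T)$ is uniform,
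\[
\liminf\pi_{n,B}\ge P(F_{Z^+}(T)>1-\alpha)=\alpha+P\big(Z>0,\ F_0(\|\G\|)\le1-\alpha<F_Z(\|\G\|)\big).
\]
For every $z>0$, the set of $x$ with $F_0(x)\le1-\alpha<F_z(x)$ contains an interval of positive length. Hence the last probability is positive.

\medskip\noindent\emph{Part (b).} We build intensities with two components. A rapidly oscillating one attracts the likelihood but does not affect the residuals. A slowly varying one distorts the residuals of the data, but not those of the bootstrap sample.

\smallskip\noindent\emph{Construction.} Fix $A\ge1$ and replace $H$ by $\min(H,A\ve^{-2})$. The new upper limit $J$ is at least $3\iota:=\min(J,\sqrt A/2)$. Indeed, either $H$ is unchanged near zero, or there are arbitrarily small $r$ for which the new function is at least $Ar^{-2}$ on $[r/2,r]$. Two intervals of the form $[s^{3/2},s]$ cover $[r^2,r]$. So there are arbitrarily small $s$ with $\int_{s^{3/2}}^s\sqrt H\ge\iota$.

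For such an $s$, put $a=s^{-7/2}$, and let $k$ range over the integers with $s^{3/2}/2\le2^{-k}\le s$. Define integers $m_k\ge0$ by $\sum_{j\le k}m_j=\lfloor H(2^{-k})\rfloor$. For small $s$ we have $m_k\le4As^{-3}\le a$. By subadditivity of the square root,
\begin{equation}\label{levels}
\sum_k2^{-k}\sqrt{m_k}\ge\frac12\sum_k2^{-k}\big(\sqrt{H(2^{-k})}-1\big)\ge\frac\iota2-s\ge\frac\iota3.
\end{equation}
Split $[0,1)$ into $m_k$ equal cells. Let $\chi_{kj}$ equal $1$ on the left half of the $j$th cell, $-1$ on its right half and $0$ elsewhere. Let $\chi$ be the corresponding function for the whole interval. Put $b^2=\iota/200$, $p_0=1+ba^{-1/4}\chi$ and $\omega=\lceil a^4\rceil$. With $\{\cdot\}$ denoting the fractional part, let $\cP(s)$ consist of the functions
\[
p(t)=p_0(t)+\sum_k2^{-k-4}\sum_{j\le m_k}\sigma_{kj}\chi_{kj}(\{\omega t\}),\qquad\sigma_{kj}=\pm1.
\]
Then $\int p=1$ and $|p-p_0|\le s/8=o(a^{-1/4})$. In particular $p$ is not constant, so $\int\log p<0$.

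Write $\mathcal S(p)=\sum_i\log p(t_i)$. Choose values $s=s^{(n)}\downarrow0$ recursively, with corresponding $a_n$ and $\cP_n$, so small that
\begin{itemize}
\item[(i)] $|p-1|\le\min(2^{-n},1/a_{n-1})$ for $p\in\cP_n$, where $a_0=1$;
\item[(ii)] under each intensity $a_n\tau q$ with $\tau\in[1/2,2]$ and $q\in\{1\}\cup\cP_n$, the probability that $\mathcal S(p)\le0$ for all $p\in\bigcup_{j<n}\cP_j$ is at least $1-1/n$.
\end{itemize}
Chebyshev's inequality makes (ii) possible, because it concerns finitely many $p$ with $\int\log p<0$, and $q\to1$ uniformly as $s\to0$. Let
\[
\Theta=\Big\{(\tau p,0):\tau\in[1/2,2],\ p\in\{1\}\cup\bigcup_n\cP_n\Big\},\qquad\te_0=(1,0).
\]
Condition~\ref{c1}(a) holds, and $\te_0\in\Theta^{1/4}$ since $|\tau-1|\le\|\tau p-1\|_2$.

To bound the entropy, fix the signs with $2^{-k}\ge\ve$. There are at most $2^{H(\ve)}$ choices in each $\cP_n$, and each determines $p$ up to $\ve/8$. By (i), all but $O(\log(2/\ve))$ of the families lie within $\ve/8$ of the constant $1$. A grid of mesh $\ve/8$ for $\tau$ gives the stated bound.

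\smallskip\noindent\emph{The estimator.} We have $\cL_n(\tau p)=N\log(a\tau)-a\tau+\mathcal S(p)$. With probability tending to one, the fitted scale is $N/a$, so that $T_n=\widetilde T_n$. By (i) and (ii), the supremum of $\mathcal S(p)$ over $p\notin\cP_n$ is $O_P(1)$. Both statements hold for the data and, once $\hat p\in\cP_n$, for the bootstrap sample.

Under $\te_0$, the points $\{\omega t_i\}$ form a Poisson process of rate $a$. The variables $V_{kj}=\sum_i\chi_{kj}(\{\omega t_i\})$ are independent for fixed $k$. With $v=a/m_k\ge1$, their second moment is $v$ and their fourth is $3v^2+v\le4v^2$. H\"older's inequality gives $\E|V_{kj}|\ge\sqrt v/2$. By (\ref{levels}), $W=\sum_{k,j}2^{-k-4}|V_{kj}|$ has mean at least $\iota\sqrt a/96$, and its standard deviation is at most $s\sqrt a$. Choose $\sigma_{kj}$ as the sign of $V_{kj}$ and use $\log(1+y)\ge y-y^2$. This gives
\[
\max_{p\in\cP_n}\mathcal S(p)\ge W-b^2\sqrt a-o_P(\sqrt a)\longrightarrow\infty.
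\]
So the fitted shape $\hat p$ lies in $\cP_n$ with probability tending to one. In the bootstrap sample, $\mathcal S^*(\hat p)$ then has conditional mean $N\int\hat p\log\hat p\ge\sqrt a/K$ and variance at most $K\sqrt a$. Hence $\hat p^*\in\cP_n$ with probability tending to one as well.

\smallskip\noindent\emph{The statistic.} Every $p\in\cP_n$ satisfies $|\int_0^t(p-p_0)|\le a^{-4}$ for all $t$. With probability $1-O(1/a)$, all interevent times exceed $a^{-3}$. Replacing $p$ by $p_0$ then changes each residual by a factor $1+O(1/a)$, which is negligible by (\ref{taylor}). In the bootstrap sample we may thus replace $\hat p^*$ by the true shape $\hat p$. Theorem~\ref{t1}(b) for the one-point model $\{\hat\te\}$ shows that $T_n^*$ has the limit $\|\G\|$.

For the data we replace $\hat p$ by $p_0$. Apart from the gap containing $1/2$, the residuals in the two halves of $[0,1]$ become $X_i(1+y_\pm)$, where
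\[
y_\pm=(N/a)(1\pm ba^{-1/4})-1=\pm ba^{-1/4}+O_P(a^{-1/2}).
\]
Put $\psi_2(u)=u^2/(1+u)^3$. Over either half, the sums of $uX_ie^{-uX_i}$ and $(uX_i)^2e^{-uX_i}/2$ equal $a\psi/2$ and $a\psi_2/2$, up to $O_P(\sqrt a)$ in $\cH$. Carry (\ref{taylor}) one order further and note that $a(y_++y_-)/2=N-a$. We obtain
\[
NG_n(\cdot,\hat\te)=Y(\cdot,\te_0)+b^2\sqrt a\,\psi_2+O_P(a^{1/4}).
\]
So $T_n$ has the limit $\|\G+b^2\psi_2\|$. If $\Phi(x_\alpha,0)=1-\alpha$, the rejection probability tends to $1-\Phi(x_\alpha,b^2\psi_2)$, which exceeds $\alpha$ by (\ref{anderson}). If $J=\infty$, a large $A$ makes $b$ arbitrarily large. \qed

\subsection{Proof of Theorem \ref{t4}}

Only (\ref{same}) needs a new proof. In Step 4 and in the proof of Theorem~\ref{t2}, the sequential Donsker theorem (van der Vaart and Wellner, 1996, Section 2.12) replaces the limit theory in $\cH$. The limit laws are continuous because the supremum norm of a nonzero centred Gaussian element of $C[0,\infty]$ has no atoms (Tsirelson, 1975).

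Take $r=a^{-1/(2+\gamma)}$ and $\varrho=r^2$ in Step 1. Then (\ref{key}) holds with $(\E_QR_\xi^p)^{1/p}\le K_pa^{\gamma/(2+\gamma)}$ for all $p$, and Step 2 gives the bound $O_P(a^{\gamma/(2+\gamma)})$ in (\ref{rate}). As $\gamma<1$, there is $\iota>0$ such that it suffices to work on $\Omega_n$ and with those $\te\in\bar\Theta$ for which
\begin{equation}\label{ksrate}
\int\delta_\te^2\le a^{1/3-2\iota},\qquad\text{and hence}\qquad\int|\delta_\te|\le Ka^{2/3-\iota}.
\end{equation}

Let $A_\te(s)$ be the integral of $1+\delta_\te$ from the last point of $\Pi$ before $s$ up to $s$, and let $A_0$ correspond to $\delta=0$. The function $\varphi_x(y)=e^{y-x}1\{y\le x\}$ satisfies
\[
1\{y\le x\}-F(x)=\varphi_x(y)-\int_0^y\varphi_x.
\]
This is an instance of the hazard representation in Efron and Johnstone (1990). Sum the identity over the gaps, and put $k=\varphi_x(A_\te)-\varphi_x(A_0)$ on $[0,\kappa]$. We get
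\begin{equation}\label{ksdec}
Y(x,\te)-Y^0(x)=\bar\Pi(k)-\int k\delta_\te-\int\{\varphi_x(A_0)-\psi(x)\}\delta_\te+O(1).
\end{equation}
Since $A_\te\le K\ell$, all terms are $O(1)$ once $x$ exceeds a suitable multiple of $\ell$. So let $x\le K\ell$.

If $|A_\te-y|+|x-x'|\le d$, then
\begin{equation}\label{osc}
|\varphi_x(A_\te)-\varphi_{x'}(y)|\le\min\big(1,\ d+1\{|A_\te-x|\le d\}\big).
\end{equation}
Within a gap, $A_\te$ grows at speed at least $1/K$. The integral of the right-hand side over a part of a gap of length at most $\ell$ is thus at most $K\ell d$. In particular $\int k^2\le K\ell\int|\delta_\te|\le K\ell a^{2/3-\iota}$. By (\ref{ksrate}) and the Cauchy--Schwarz inequality, the second term of (\ref{ksdec}) is $o(\sqrt a)$.

For the first term, multiply $k$ by the predictable indicator of $\{A_0(s)\le\ell,\ \Pi([0,s))\le2\kappa\}$, which changes nothing on $\Omega_n$. Let $\te$ range over an $\ve'$-bracket and $x$ over an interval of length $\ve'$. Apply (\ref{osc}) at $\te^-$ with the predictable bound $d=A_{\te^+}-A_{\te^-}+\ve'$, and to $A_0$ with $d=\ve'$. This encloses $k$ in a bounded predictable bracket whose squared width has integral at most $K\ell a\ve'$. With $\ve'=\ve^2/\ell$, Lemma~\ref{l3} therefore applies with $H(\ve)=K(\ell/\ve^2)^\gamma$. For $\eta=a^{-1/6}$, $r=a^{-1/6}/\ell$ and $\varrho=1/a$, it bounds the first term uniformly by
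\[
O_P\big(\ell a^{1/2-\iota}+\ell^{3}a^{\gamma/3+1/6}+\sqrt a\,\ell^{-2}+\sqrt a\,\ell r^{1-\gamma}\big)=o_P(\sqrt a).
\]

For the third term, note that $\rho=\ell^{-1}\varphi_x(A_0)1\{A_0\le\ell\}$ defines a local measure. Indeed, inserting $s$ changes $\rho$ only on $[s,s+\ell]$, and by at most $1/\ell$. Its mean is $\{\psi(x)+O(e^{-\ell})\}/\ell$. By (\ref{delay}) and (\ref{key}), the third term is at most $K\ell(a^{1/3}+R_x)$ with $(\E_QR_x^{24})^{1/24}\le Ka^{1/3}$. A grid of mesh $1/a$ has at most $a^2$ points, so the maximum of $R_x$ over it is $O_P(a^{5/12})$. By (\ref{osc}), the term changes by at most $K\ell$ between grid points. This proves (\ref{same}). \qed

\subsection{Proof of Theorem \ref{t5}}

We use Le Cam's third lemma, as is common for the parametric bootstrap; see Genest and R\'emillard (2008). Work under $\vt_0$, and put $M=N_n-\Lambda_n(\cdot,\vt_0)$, $X_i=e_i(\vt_0)$ and $\Delta=a^{-1/2}\int U\,dM$. Lenglart's inequality gives $N/a\to C$ and $\Delta=O_P(1)$. Let $y=\log\{\la_n(\cdot,\vt_0+h/\sqrt a)/\la\}$. By Taylor's formula, Lenglart's inequality and Condition~\ref{c3}(a) and (c),
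\[
\cL_n(\vt_0+h/\sqrt a)-\cL_n(\vt_0)=\int y\,dM-\int(e^y-1-y)\la=h^\top\Delta-\tfrac12h^\top\cI h+o_P(1),
\]
uniformly for bounded $h$. The cubic remainder is negligible because $y=o_P(a^{-1/3})$. Condition~\ref{c3}(b) then gives $\sqrt a(\hat\vt-\vt_0)=\cI^{-1}\Delta+o_P(1)$.

Let $\dot A(t)$ be the integral of $U\la$ from the last $t_i<t$ up to $t$. We have $e^{-ux}-L(u)=f_u(x)-\int_0^xf_u$. Together with (\ref{taylor}), this gives, uniformly in $u$,
\[
NG_n(u,\hat\vt)=\int f_u(A)dM-(\hat\vt-\vt_0)^\top\Gamma_n(u)+o_P(a^{1/3}),\qquad\Gamma_n(u)=\int ue^{-uA}\dot A\,dN_n.
\]
The integrand of $\Gamma_n$ is bounded by $\sup|U|$. On each gap, the derivative of $e^{-uA}\dot A$ is $e^{-uA}(U-u\dot A)\la$. Integrating this and multiplying by $u/(1+u)$ yields
\[
\Gamma_n(u)=\int f_u(A)U\la+\frac u{1+u}\int ue^{-uA}\dot A\,dM+o_P(a^{1/6}).
\]
Hence $\Gamma_n/a\to\Gamma$ in $\cH^d$, by Lenglart's inequality and dominated convergence. Consequently
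\[
a^{-1/2}NG_n(u,\hat\vt)=a^{-1/2}\int\{f_u(A)-\Gamma(u)^\top\cI^{-1}U\}dM+o_P(1)\quad\text{in }\cH.
\]

This sequence is tight, as $\int f_u(A)dM=\sum_{i\le N}\{e^{-uX_i}-L(u)\}+O(1)$. By the law of large numbers for the $X_i$, $a^{-1}\int f_u(A)f_v(A)\la\to C\{L(u+v)-L(u)L(v)\}$. The other predictable covariations converge by Condition~\ref{c3}(c), and the integrands are $o_P(\sqrt a)$. The martingale central limit theorem gives a Gaussian limit, jointly with $\Delta$, with covariance
\[
C\{L(u+v)-L(u)L(v)\}-\Gamma(u)^\top\cI^{-1}\Gamma(v).
\]
The first kernel defines an injective operator on $\cH$, by uniqueness of Laplace transforms, and the second has finite rank. So the limit is nonzero. Its covariance with the limit of $\Delta$ is $\Gamma-\cI\cI^{-1}\Gamma=0$. By Le Cam's third lemma, $T_n$ has the same continuous limit law under $\vt_0+h_n/\sqrt a$ for every bounded sequence $h_n$. In view of Condition~\ref{c3}(b), this proves the first claim.

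For (\ref{long}), multiply time by $a$. Clinet and Yoshida (2017) prove that $\sqrt a(\hat\vt-\vt_0)$ is asymptotically normal for the subcritical exponential Hawkes process on $[0,a]$, which gives (b). For (a), split the past at lag $K\log a$. On $\{N\le a^2\}$, the older events contribute $O(1)$ to the derivatives of the intensity if $K$ is large. The others contribute at most a power of $\log a$ times the intensity.

For (c), use the cluster representation of Hawkes and Oakes (1974). Adding the clusters which start before time zero gives the stationary ergodic version, and almost surely only finitely many added points are positive. Hence $\la$, $\partial_\vt\la$ and $A$ differ from their stationary versions by amounts which tend to zero almost surely. The stationary versions of $\la$ and $\partial_\vt\la$ have all moments and $\la\ge\vt_1$, so the ergodic theorem gives the limits. Finally, $v^\top\cI v=0$ forces $v^\top\partial_\vt\la$ to vanish identically. Its jumps give $v_2=0$, the jumps of its time derivative give $v_3=0$, and then $v_1=0$. \qed

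\subsection{Proof of Lemma \ref{l1}}

Write $\la=\la_n(\cdot,\te_n)$ and $M=N_n-\Lambda_n(\cdot,\te_n)$. All moments are finite, since $N_n$ is dominated by a linear birth process with immigration. We have $\E\la=ac$ and
\[
\la(t)-ac(t)=\int_{[0,t)}g(t-s)dM(s)+g*(\la-ac)(t).
\]
So $v(t)=\E(\la(t)-ac(t))^2$ satisfies $v(t)\le Ka+K\int_0^tv$, and Gronwall's lemma gives the first claim. As $x\log x-x+1\le(x-1)^2$,
\[
\E_P\log\frac{dP}{dQ}=\E_P\int_0^1\Big(\la\log\frac\la{ac}-\la+ac\Big)dt\le\int_0^1\frac{v}{ac}\,dt\le K.
\]
The entropy inequality gives $P(A)\log(1/Q(A))\le K+\log2$ for every event $A$, which proves the second claim. \qed

\subsection{Proof of Lemma \ref{l2}}

For $\xi=\Pi$, use the exponential martingale bound $\E\exp\{\Pi(h)-\int(e^h-1)\}\le1$ and $e^h-1-h\le h^2$.

Let $\xi$ be local. For deterministic $h$, bounds in terms of the effect of one added point are known (Wu, 2000); we need a version for random $h$. For $k\in\mathbb Z$, put $d_k=\E(\bar\xi(h)\mid\cF_k)-\E(\bar\xi(h)\mid\cF_{k-1})$. If $s>k+\ell$, then $\rho(s)$ is independent of $\cF_k$ and $h(s)$ jointly. Such $s$ therefore contribute to neither conditional expectation. It follows that $\bar\xi(h)=\sum_kd_k$ is a finite sum. The function $h_k=h1_{(-\infty,k+\ell]}$ is $\cF_{k-1}$-measurable, so
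\[
d_k=\E(\xi(h_k)\mid\cF_k)-\E(\xi(h_k)\mid\cF_{k-1}).
\]

Let $\xi'$ be the measure computed after deleting all points in $(k-1,k]$. Then $\xi'(h_k)$ depends only on the points outside this interval, so its two conditional expectations agree. Hence $d_k=V-\E(V\mid\cF_{k-1})$ with $V=\E(\xi(h_k)-\xi'(h_k)\mid\cF_k)$. Reinserting the points one at a time gives
\[
|V|\le W:=3\int_{(k-1,k]}\mathsf Mh_k\,d\Pi.
\]
Since $\log x\le x-1$ and $e^x-1-x\le e^{|x|}-1-|x|$,
\[
\log\E(e^{d_k}\mid\cF_{k-1})\le\E(e^W-1-W\mid\cF_{k-1})
=(e^y-1-y)+\int_{k-1}^k\big(e^{3\mathsf Mh_k}-1-3\mathsf Mh_k\big),
\]
where $y=\int_{k-1}^k(e^{3\mathsf Mh_k}-1)$. As $\mathsf Mh_k\le1$, the right-hand side is at most $K\int_{k-1}^k(\mathsf Mh_k)^2$. Successive conditioning gives
\[
\E\exp\Big(\bar\xi(h)-K\sum_k\int_{k-1}^k(\mathsf Mh_k)^2\Big)\le1.
\]
Finally $\mathsf Mh_k\le\mathsf Mh$, and the Hardy--Littlewood inequality applies path by path. \qed

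\subsection{Proof of Lemma \ref{l3}}

Consider at most $e^{H'}$ admissible processes bounded by $1/z$, where $H'\ge1$. By Lemma~\ref{l2}, the maximum of $|\bar\xi(f)|-Kz\int f^2$ exceeds $(H'+y)/z$ with probability at most $2e^{-y}$. Thus, for all these processes,
\begin{equation}\label{finite}
|\bar\xi(f)|\le Kz\int f^2+R',\qquad(\E R'^p)^{1/p}\le K_pH'/z.
\end{equation}

Put $\ve_k=2^{-k}r$ for $0\le k\le k_1$, where $2\varrho\le\ve_{k_1}<4\varrho$. Let $H_k=\sum_{j\le k}H(\ve_j)$ and $b_k=\ve_k\sqrt{a/H_k}$. For each $h$, choose a bracket at every level, and intersect those of the levels $0,\dots,k$. This gives nested brackets $[h_k^-,h_k^+]$ of width $\Delta_k$, with at most $e^{H_k}$ possible chains up to level $k$. Let $j(s)$ be the first $k<k_1$ with $\Delta_k(s)>b_{k+1}$, and $j(s)=k_1$ if there is none. Then
\[
h=h_0^-+\sum_{k=1}^{k_1}v_k+\sum_{k=0}^{k_1}(h-h_k^-)1\{j=k\},\qquad v_k=(h_k^--h_{k-1}^-)1\{j\ge k\}.
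\]
The $k$th term of the last sum lies between $0$ and $w_k=\Delta_k1\{j=k\}$. Since $\xi$ is a positive measure and $m_\xi\le1$,
\[
|\bar\xi(h)|\le|\bar\xi(h_0^-)|+|\bar\xi(w_0)|+\sum_{k\ge1}\big(|\bar\xi(v_k)|+|\bar\xi(w_k)|\big)+\sum_{k\ge0}\int w_k.
\]

Apply (\ref{finite}) to the first two terms, with $z$ a small multiple of $\eta$. Their sum is at most $\eta\int h^2+K\eta ar^2$ plus a variable of $L^p$-norm at most $KH(r)/\eta$.

For $k\ge1$, the processes $v_k$ and $w_k$ are admissible and are determined by the chain up to level $k$. They are bounded by $b_k$, and their squares have integral at most $Ka\ve_k^2$. By (\ref{finite}) with $z=1/b_k$, the maximum of $|\bar\xi(v_k)|+|\bar\xi(w_k)|$ has $L^p$-norm at most $K\ve_k\sqrt{aH_k}$.

For $k<k_1$ we have $\int w_k\le\int\Delta_k^2/b_{k+1}\le K\ve_{k+1}\sqrt{aH_{k+1}}$, while $\int w_{k_1}\le Ka\varrho$ by the Cauchy--Schwarz inequality. The claim follows from
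\[
\sum_k\ve_k\sqrt{H_k}\le2\sum_k\ve_k\sqrt{H(\ve_k)}\le4\int_\varrho^r\sqrt{H(\ve)}\,d\ve.
\]
\qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Andrews, D. W. K. (2000). Inconsistency of the bootstrap when a parameter is on the boundary of the parameter space. \emph{Econometrica} 68, 399--405.
\item Baars, J. R., Can, S. U. and Laeven, R. J. A. (2025). Asymptotically distribution-free goodness-of-fit testing for point processes. arXiv:2503.24197.
\item Birg\'e, L. and Massart, P. (1993). Rates of convergence for minimum contrast estimators. \emph{Probab. Theory Related Fields} 97, 113--150.
\item Can, S. U., Khmaladze, E. V. and Laeven, R. J. A. (2026). Goodness-of-fit testing for point processes in large populations. arXiv:2605.15814.
\item Cavaliere, G., Lu, Y., Rahbek, A. and St\ae rk-\O stergaard, J. (2023). Bootstrap inference for Hawkes and general point processes. \emph{J. Econometrics} 235, 133--165.
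\item Chen, F. and Hall, P. (2013). Inference for a nonstationary self-exciting point process with an application in ultra-high frequency financial data modeling. \emph{J. Appl. Probab.} 50, 1006--1024.
\item Clinet, S. and Yoshida, N. (2017). Statistical inference for ergodic point processes and application to limit order book. \emph{Stochastic Process. Appl.} 127, 1800--1839.
\item Durbin, J. (1973). Weak convergence of the sample distribution function when parameters are estimated. \emph{Ann. Statist.} 1, 279--290.
\item Efron, B. and Johnstone, I. M. (1990). Fisher's information in terms of the hazard rate. \emph{Ann. Statist.} 18, 38--62.
\item Genest, C. and R\'emillard, B. (2008). Validity of the parametric bootstrap for goodness-of-fit testing in semiparametric models. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44, 1096--1127.
\item Hawkes, A. G. and Oakes, D. (1974). A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} 11, 493--503.
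\item Henze, N. (1993). A new flexible class of omnibus tests for exponentiality. \emph{Comm. Statist. Theory Methods} 22, 115--133.
\item Kling, J. C. F. and Vetter, M. (2024). On goodness-of-fit testing for self-exciting point processes. arXiv:2407.09130.
\item Lilliefors, H. W. (1969). On the Kolmogorov--Smirnov test for the exponential distribution with mean unknown. \emph{J. Amer. Statist. Assoc.} 64, 387--389.
\item Ogata, Y. (1988). Statistical models for earthquake occurrences and residual analysis for point processes. \emph{J. Amer. Statist. Assoc.} 83, 9--27.
\item Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.} 15, 897--919.
\item Sethuraman, J. and Rao, J. S. (1970). Pitman efficiencies of tests based on spacings. In \emph{Nonparametric Techniques in Statistical Inference}. Cambridge University Press.
\item Tsirelson, B. S. (1975). The density of the distribution of the maximum of a Gaussian process. \emph{Theory Probab. Appl.} 20, 847--856.
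\item van de Geer, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23, 1779--1801.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Wells, M. T., Jammalamadaka, S. R. and Tiwari, R. C. (1992). Tests of fit using spacings statistics with estimated parameters. \emph{Statist. Probab. Lett.} 13, 365--372.
\item Wu, L. (2000). A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probab. Theory Related Fields} 118, 427--438.
\end{list}

\end{document}
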